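# The SU(3) twisted scalar product formula from Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belliard, Pakuliak, Ragoucy and Slavnov expressed the scalar product of an on-shell and a twisted on-shell Bethe vector of an SU(3)-invariant model as a single determinant. We give a short proof in which no sum over partitions is evaluated. We translate all the roots of one vector by a common parameter $s$. Both sides of the formula then have the same poles and residues in $s$, and both vanish at infinity.

## 1. Introduction

**Known results.** Reshetikhin [2] wrote the scalar product of two off-shell SU(3) Bethe vectors as a sum over partitions, bilinear in a *highest coefficient* $Z$. Wheeler [3] found an explicit formula for $Z$, and further formulas were given in [4]. From these, Belliard, Pakuliak, Ragoucy and Slavnov [1] derived the determinant formula stated below.

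Their proof inserts two different formulas for $Z$ into Reshetikhin's sum, splits two sets of roots into four parts each, and regroups the terms. It uses three summation lemmas and ends by recognizing a Laplace expansion. The authors later called this derivation "very onerous" [5]. Slavnov's trigonometric version [6] follows the same scheme, with analogues of the same three lemmas. I know of no proof by another method. The short proofs of the rank-one determinant formula in [7, 8] leave higher rank open. Separation of variables gives determinants of a different form for overlaps in spin chains [9].

**What is new.** The theorem is that of [1]; the proof is new. It replaces the whole resummation by one application of Liouville's theorem. The only quoted results are the off-shell formulas of Reshetikhin and Wheeler, from which [1] also starts. No lemma of [1] is used.

Characterizing such functions by their residues goes back to Korepin, Izergin and Slavnov [10–12], and the residues of $Z$ are known [2, 4]. The usual argument varies one root. In the nested case it meets additional poles, where roots on different levels of the same vector collide. We instead translate *all* the roots of one vector together. This avoids those poles and leaves the right-hand sides of the Bethe equations unchanged. The device resembles the shift of momenta used for scattering amplitudes in [13].

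Sections 3–5 contain the proof. Section 6 justifies the limit in which the two vectors share roots, as they do for the norm.

## 2. Statement and starting point

Consider a generalized model with $R$-matrix $\mathbf I+c\,\mathbf P/(p-q)$ and vacuum eigenvalues $\lambda_1,\lambda_2,\lambda_3$. Put $r_1=\lambda_1/\lambda_2$ and $r_3=\lambda_3/\lambda_2$. Rescale the spectral parameters so that $c=1$, and set
$$
g(p,q)=\frac1{p-q},\qquad h(p,q)=p-q+1,\qquad f=gh,\qquad t=g/h .
$$
A set in an argument of $g,h,f,t,r_1,r_3$ means the product over that set. For $L=\{l_1,\dots,l_n\}$ write
$$
\Delta(L)=\prod_{j<k}g(l_j,l_k),\qquad \Delta'(L)=\prod_{j>k}g(l_j,l_k),\qquad L'=L\setminus\{l_1\}.
$$

The Bethe vector has roots $(U,V)$ and the dual vector has roots $(X,Y)$, with $|U|=|X|=a$ and $|V|=|Y|=b$. In [1] these are $(\bar u^B,\bar v^B)$ and $(\bar u^C,\bar v^C)$. The first vector is on-shell, and the second is on-shell for the twist $\operatorname{diag}(1,\kappa,1)$. This means that, for all partitions of the four sets into parts I and II,
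$$
\begin{aligned}
r_1(U_{\rm I})&=\frac{f(U_{\rm I},U_{\rm II})}{f(U_{\rm II},U_{\rm I})}f(V,U_{\rm I}),&
r_3(V_{\rm I})&=\frac{f(V_{\rm II},V_{\rm I})}{f(V_{\rm I},V_{\rm II})}f(V_{\rm I},U),\\
r_1(X_{\rm II})&=\kappa^{|X_{\rm II}|}\frac{f(X_{\rm II},X_{\rm I})}{f(X_{\rm I},X_{\rm II})}f(Y,X_{\rm II}),&
r_3(Y_{\rm II})&=\kappa^{|Y_{\rm II}|}\frac{f(Y_{\rm I},Y_{\rm II})}{f(Y_{\rm II},Y_{\rm I})}f(Y_{\rm II},X).
\end{aligned}\tag{1}
$$
As usual, $r_1$ and $r_3$ are holomorphic at the relevant roots. For (1) to make sense, two roots in the same set must not differ by $0$ or $\pm1$, and $U\cap V=X\cap Y=\emptyset$.

Introduce four polynomials in $w$:
$$
A(w)=\kappa\,h(Y,w)h(w,X),\quad B(w)=h(V,w)h(w,U),\quad
P(w)=\frac{h(X,w)}{g(Y,w)},\quad Q(w)=\frac{h(U,w)}{g(V,w)} .
$$
Let $N$ be the matrix with rows labelled $x_1,\dots,x_a,v_1,\dots,v_b$, columns labelled $w=u_1,\dots,u_a,y_1,\dots,y_b$, and entries
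$$
\begin{aligned}
N(x_j,w)&=A(w)\,t(w,x_j)+B(w)\frac{P(w)}{Q(w)}\,t(x_j,w),\\
N(v_j,w)&=A(w)\frac{Q(w+1)}{P(w+1)}\,t(w,v_j)+B(w)\,t(v_j,w).
\end{aligned}\tag{2}
$$
We regard the entries as rational functions of the roots. They are exactly the entries in [1, §3], because
$$
P(y_k)=0,\qquad Q(u_k+1)=0,\qquad \frac{Q(w+1)}{P(w+1)}=\frac{g(w,X)h(w,V)}{g(w,U)h(w,Y)} .
$$
In particular, the off-diagonal blocks are
$$
N(x_j,y_k)=A(y_k)t(y_k,x_j),\qquad N(v_j,u_k)=B(u_k)t(v_j,u_k).\tag{3}
$$

**Theorem** ([1]). *Under (1), the scalar product, normalized as in (6) below, is*
$$
S_{a,b}=f(Y,X)f(V,U)\,D_{a,b},\qquad
D_{a,b}=t(Y,U)\,\Delta'(X)\Delta(U)\Delta'(Y)\Delta(V)\det N. \tag{4}
$$

*(a) If $X\cap U=Y\cap V=\emptyset$, this holds as written. Any singularities coming from $t(Y,U)$ are removable.*

*(b) If some $x_j=u_k$ or $v_j=y_k$, and $t(Y,U)$ is finite, it holds with the prescription of [1]. The entry $N(x_j,u_k)$, respectively $N(v_j,y_k)$, is the limit as $w\to u_k$, respectively $w\to y_k$, of*
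$$
\begin{aligned}
&A(w)t(w,x_j)+(-1)^{a-1}r_1(w)\frac{h(X,w)}{g(Y,w)}\,t(x_j,w),\\
&B(w)t(v_j,w)+(-1)^{b-1}r_3(w)\frac{h(w,V)}{g(w,U)}\,t(w,v_j).
\end{aligned}\tag{5}
$$

When the roots do not coincide, (1) shows that the expressions (5) at $w=u_k$ and $w=y_k$ agree with (2).

**The two quoted formulas.** For generic off-shell parameters, Reshetikhin's formula [2] is
$$
\begin{aligned}
S_{a,b}=\sum\;& r_1(U_{\rm I})r_1(X_{\rm II})r_3(V_{\rm I})r_3(Y_{\rm II})\,
f(X_{\rm I},X_{\rm II})f(U_{\rm II},U_{\rm I})f(Y_{\rm II},Y_{\rm I})f(V_{\rm I},V_{\rm II})\\
&\times f(Y_{\rm I},X_{\rm I})f(V_{\rm II},U_{\rm II})\,
Z(X_{\rm II};U_{\rm II}|Y_{\rm I};V_{\rm I})\,Z(U_{\rm I};X_{\rm I}|V_{\rm II};Y_{\rm II}).
\end{aligned}\tag{6}
$$
The sum runs over partitions with $|X_{\rm I}|=|U_{\rm I}|$ and $|Y_{\rm I}|=|V_{\rm I}|$. At non-generic parameters the scalar product is the limit of (6).

Wheeler's formula [3], in the form given in [4], is
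$$
Z(X;U|Y;V)=(-1)^{|Y|}\sum_{\substack{Y\cup U=W_{\rm I}\sqcup W_{\rm II}\\ |W_{\rm I}|=|Y|}}
K(Y-1|W_{\rm I})\,K(W_{\rm II}|X)\,K(V|W_{\rm I})\,f(W_{\rm I},W_{\rm II}),\tag{7}
$$
where $K(L|M)=\Delta'(L)\Delta(M)h(L,M)\det t(l_j,m_k)$ is Izergin's determinant.

Substituting (1) into (6) and collecting factors in each term gives $S_{a,b}=f(Y,X)f(V,U)\,\Sigma_{a,b}$, where
$$
\begin{aligned}
\Sigma_{a,b}=\sum\;&\kappa^{|X_{\rm II}|+|Y_{\rm II}|}\,
f(U_{\rm I},U_{\rm II})f(V_{\rm II},V_{\rm I})f(V_{\rm I},U_{\rm I})\;
f(X_{\rm II},X_{\rm I})f(Y_{\rm I},Y_{\rm II})f(Y_{\rm II},X_{\rm II})\\
&\times Z(X_{\rm II};U_{\rm II}|Y_{\rm I};V_{\rm I})\,Z(U_{\rm I};X_{\rm I}|V_{\rm II};Y_{\rm II}).
\end{aligned}\tag{8}
$$
The functions $r_1,r_3$ have disappeared. We shall prove that $\Sigma_{a,b}=D_{a,b}$ as rational functions of independent variables $X,Y,U,V$.

## 3. The shift argument

The denominators of our functions are products of factors $p-q+n$, where $p,q$ are variables and $n\in\mathbb Z$. Call a pole *mixed* if one of $p,q$ lies in $X\cup Y$ and the other in $U\cup V$. *The shift* is the substitution
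$$
(X,Y,U,V)\mapsto(X+s,\,Y+s,\,U,\,V)
$$
at a fixed generic point. Only mixed poles produce poles in $s$, and distinct mixed poles occur at distinct values of $s$.

At a pole where two variables coincide, $z$ denotes their common value and $\simeq$ denotes equality up to regular terms.

**Lemma.** *There is at most one family of such rational functions $F_{a,b}$, symmetric in each of $X,Y,U,V$, with $F_{0,0}=1$ and with the following properties for $a+b>0$.*

- **Poles.** *The mixed poles are at most simple and lie at $x_j=u_k$ or $y_j=v_k$.*
- **Residues.** *At $x_1=u_1$ and at $y_1=v_1$, respectively,*
$$
\begin{aligned}
F_{a,b}&\simeq g(u_1,x_1)\big[\kappa f(U',z)f(z,X')f(Y,z)-f(X',z)f(z,U')f(V,z)\big]F_{a-1,b},\\
F_{a,b}&\simeq g(v_1,y_1)\big[f(V',z)f(z,Y')f(z,U)-\kappa f(Y',z)f(z,V')f(z,X)\big]F_{a,b-1},
\end{aligned}\tag{9}
$$
*where the coinciding pair is omitted from the arguments of the last factor.*
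- **Decay.** *Under the shift, $F_{a,b}\to0$ as $s\to\infty$.*

*Proof.* Use induction on $a+b$. By symmetry and (9), the difference of two such functions has no poles in $s$. It tends to zero at infinity, so it vanishes by Liouville's theorem. Set $s=0$. ∎

Both $\Sigma_{a,b}$ and $D_{a,b}$ are symmetric in each set and equal $1$ for $a=b=0$. It remains to check the three properties for each.

## 4. The sum

We need three standard facts about $K(L|M)$, where $|L|=|M|=n$. They follow directly from its definition.

**(K1)** *$K(L|M)/g(L,M)$ is a polynomial of degree less than $n$ in each variable.* Indeed, $\det t(l_j,m_k)/t(L,M)$ is a polynomial of degree at most $2n-2$ in each variable. It is antisymmetric in $L$ and in $M$, and we divide it by the two Vandermonde products. Consequently $K=O(s^{-k})$ if $k$ elements of one of its two sets are translated by $\pm s$.

**(K2)** *At $l_1=m_1$ we have $K(L|M)\simeq g(l_1,m_1)f(L',z)f(z,M')K(L'|M')$.* Only the $(1,1)$ entry of the determinant is singular, and we take its cofactor.

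**(K3)** *If $l_1=m_1-1$, then $K(L|M)=-K(L'|M')$.* The zero of $h(l_1,m_1)$ kills all terms not containing the $(1,1)$ entry, and $h(l_1,m_1)t(l_1,m_1)=-1$. The other factors cancel in pairs, since $g(l,l_1)h(l,m_1)=h(l_1,m)g(m_1,m)=1$.

### Poles

By (K1), a term of (7) has at most simple mixed poles. They lie at $x_j=u_k$, $y_j=v_k$, $y_j=u_k$ or $y_j-1=u_k$. The last two kinds are spurious.

- The pole at $y_j=u_k$ comes from $f(W_{\rm I},W_{\rm II})$. It cancels between two partitions that differ by exchanging $y_j$ and $u_k$.
- The pole at $y_j-1=u_k$ can come only from $K(Y-1|W_{\rm I})$ with $u_k\in W_{\rm I}$. If $y_j\in W_{\rm I}$, that factor is independent of $y_j$ by (K3). If $y_j\in W_{\rm II}$, the zero of $f(u_k,y_j)$ cancels the pole.

Call the first line of (8) the *weight*. It has no mixed poles, and the two factors $Z$ depend on disjoint variables. So $\Sigma_{a,b}$ has only the allowed poles.

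### Residues

A term of (7) is singular at $x_1=u_1$ only if $u_1\in W_{\rm II}$. It is singular at $y_1=v_1$ only if $y_1\in W_{\rm I}$. Apply (K2), and in the second case also (K3). The factors containing $z$ combine into products independent of the partition, so
$$
\begin{aligned}
Z(X;U|Y;V)&\simeq g(u_1,x_1)f(U',z)f(z,X')f(Y,z)\,Z(X';U'|Y;V),\\
Z(X;U|Y;V)&\simeq g(v_1,y_1)f(V',z)f(z,Y')f(z,U)\,Z(X;U|Y';V').
\end{aligned}\tag{10}
$$

A term of (8) is singular only if the two coinciding variables lie in parts with the same label. Fix a partition of the other variables. Inserting the pair multiplies the corresponding term of $\Sigma_{a-1,b}$ or $\Sigma_{a,b-1}$ by the following factors.

| Pair | Part | From the weight | From (10) |
|---|---|---|---|
| $x_1,u_1$ | II | $\kappa f(U_{\rm I},z)f(z,X_{\rm I})f(Y_{\rm II},z)$ | $g(u_1,x_1)f(U_{\rm II},z)f(z,X_{\rm II})f(Y_{\rm I},z)$ |
| $x_1,u_1$ | I | $f(X_{\rm II},z)f(z,U_{\rm II})f(V_{\rm I},z)$ | $g(x_1,u_1)f(X_{\rm I},z)f(z,U_{\rm I})f(V_{\rm II},z)$ |
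| $y_1,v_1$ | I | $f(V_{\rm II},z)f(z,Y_{\rm II})f(z,U_{\rm I})$ | $g(v_1,y_1)f(V_{\rm I},z)f(z,Y_{\rm I})f(z,U_{\rm II})$ |
| $y_1,v_1$ | II | $\kappa f(Y_{\rm I},z)f(z,V_{\rm I})f(z,X_{\rm II})$ | $g(y_1,v_1)f(Y_{\rm II},z)f(z,V_{\rm II})f(z,X_{\rm I})$ |

The product in each row is independent of the partition. The four products are the four coefficients in (9).

### Decay

Consider a term of (7) with $|W_{\rm I}\cap U|=n\le\min(a,b)$. By (K1) and translation invariance, its three factors $K$ are $O(s^{-n})$, $O(s^{n-a})$ and $O(s^{n-b})$ under the shift. The factor $f(W_{\rm I},W_{\rm II})$ is bounded. Hence $Z\to0$ unless all its arguments are empty.

The same holds for the second $Z$ in (8), with $s$ replaced by $-s$. The weight is independent of $s$. Therefore every term of (8) tends to zero when $a+b>0$.

## 5. The determinant

Since $t(w,p)=t(p,w+1)$, the column of $N$ with label $w$ can be written as
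$$
N(w)=\frac{A(w)}{P(w+1)}\,\Phi(w+1)+\frac{B(w)}{Q(w)}\,\Phi(w),
\qquad
\Phi(w)=\begin{pmatrix}\big(P(w)\,t(x_j,w)\big)_{j\le a}\\[2pt] \big(Q(w)\,t(v_j,w)\big)_{j\le b}\end{pmatrix}.\tag{11}
$$

### Poles

In (2), the denominator $h$ of each $t=g/h$ cancels against its coefficient. So the only mixed pole of $N(x_j,u_k)$ is a simple one at $x_j=u_k$, and the only mixed pole of $N(v_j,y_k)$ is a simple one at $v_j=y_k$. The entries (3) have none.

The prefactor $t(Y,U)$ has simple poles at $u_k=y_j$ and $u_k=y_j+1$. In the first case, two columns of $N$ are equal. In the second, $A(u_k)=B(y_j)=0$, so by (11) the columns $N(u_k)$ and $N(y_j)$ are both multiples of $\Phi(u_k)$. In both cases $\det N$ vanishes and cancels the pole.

### Residues

At $x_1=u_1$ the only singular entry is
$$
N(x_1,u_1)\simeq g(u_1,x_1)\left[\kappa\,h(Y,z)h(z,X')-\frac{f(V,z)h(z,U')h(X',z)}{g(Y,z)h(U',z)}\right].
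$$
Deleting the pair $x_1=u_1=z$ leaves $P/Q$ unchanged and divides both $A(w)$ and $B(w)$ by $h(w,z)$. The cofactor of this entry is therefore $h(U',z)h(Y,z)$ times the determinant for $(a-1,b)$. The prefactor in $D_{a,b}$ contributes the extra factor $t(Y,z)g(X',z)g(z,U')$. Multiplying these and using
$$
g(X',z)g(z,U')=g(z,X')g(U',z)
$$
gives the first line of (9).

At $y_1=v_1$ the only singular entry is
$$
N(v_1,y_1)\simeq g(v_1,y_1)\left[h(V',z)h(z,U)-\kappa\,\frac{f(z,X)h(Y',z)h(z,V')}{g(z,U)h(z,Y')}\right].
$$
Deleting the pair leaves $P/Q$ unchanged and divides $A(w)$ and $B(w)$ by $h(z,w)$. The cofactor is $h(z,U)h(z,Y')$ times the determinant for $(a,b-1)$. The prefactor contributes $t(z,U)g(Y',z)g(z,V')$. Multiplying as before gives the second line of (9).

### Decay

The two coefficients in (11) are bounded as $w\to\infty$, so they stay bounded under the shift. By linearity in the columns, it suffices to estimate the determinants
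$$
\det\begin{pmatrix}
P(p_k-s)\,t(x_j+s,p_k)& P(q_k)\,t(x_j,q_k)\\
Q(p_k)\,t(v_j,p_k)& Q(q_k+s)\,t(v_j,q_k+s)
\end{pmatrix}.
$$
Here $p_k\in\{u_k,u_k+1\}$, $q_k\in\{y_k,y_k+1\}$, and $P,Q$ are the unshifted polynomials, of degree $a+b$.

Take divided differences in each of the two groups of rows and each of the two groups of columns. For example, replace row $x_j$ by the divided difference of the rows $x_1,\dots,x_j$. This multiplies the determinant by a nonzero constant independent of $s$. We claim that afterwards
$$
\text{the }(j,k)\text{ entry of each of the four blocks is }O(s^{a+b-j-k}).\tag{12}
$$

In an off-diagonal block the entries are independent of $s$ and $j+k\le a+b$, so (12) holds.

The original entries of a diagonal block are values of one function of the row and column variables. For large $s$, this function is holomorphic and $O(s^{a+b-2})$ when both variables have modulus at most $|s|/3$. Apply Cauchy's formula for divided differences,
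$$
\varphi[z_1,\dots,z_j]=\frac1{2\pi i}\oint_{|\zeta|=|s|/3}\frac{\varphi(\zeta)\,d\zeta}{(\zeta-z_1)\cdots(\zeta-z_j)},
$$
in both variables. It improves the bound by a factor $s^{1-j}s^{1-k}$, which proves (12).

By (12), every term of the determinant is $O(s^e)$, where
$$
e=(a+b)^2-a(a+1)-b(b+1)=2ab-a-b .
$$
The factors $\Delta,\Delta'$ are independent of $s$, and $t(Y+s,U)=O(s^{-2ab})$. Hence $D_{a,b}=O(s^{-a-b})$.

### Conclusion

The Lemma gives $\Sigma_{a,b}=D_{a,b}$. Under the hypothesis of (a), the given roots lie on no mixed pole of these functions or of the coefficients in (6). The non-mixed poles are excluded by the conditions following (1). So the identity applies at the given roots, and part (a) is proved. ∎

## 6. Coinciding roots

We deduce (b) from the identity $\Sigma_{a,b}=D_{a,b}$. Let $(p_i,q_i)$, $1\le i\le m$, be the coinciding pairs, where $p_i$ is a row label and $q_i$ is a column label. Write $r$ for $r_1$ or $r_3$, as appropriate. Let $\omega=(X,Y,U,V,\kappa)$ vary near the given point $\omega_0$. Treat the values of $r$ at the roots as independent variables, and substitute
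$$
r(q_i)=r(p_i)+(q_i-p_i)\,\xi_i.\tag{13}
$$

**Both sides become regular.** Near $\omega_0$, the only possible poles of (6) are simple ones at $p_i=q_i$. Pair the singular terms as in Section 4. By (10), each pair of terms has residue proportional to $r(q_i)-r(p_i)$. Indeed, apart from the value of $r$ and opposite factors $g$, both terms acquire the same factor
$$
f(G,z)f(z,U_{\rm I}\cup X_{\rm II})\quad\text{at }x_j=u_k,
\qquad
f(z,G)f(V_{\rm I}\cup Y_{\rm II},z)\quad\text{at }v_j=y_k,
$$
where $G=X_{\rm I}\cup Y_{\rm I}\cup U_{\rm II}\cup V_{\rm II}$. After (13), the sum (6) is therefore holomorphic in the roots, the remaining values of $r$, and $\xi$.

Now give $r$ the values prescribed by (1) at all roots other than the $q_i$. Use (5) at $w=q_i$ for the $m$ exceptional entries of $N$, and (2) for the rest. By (1) at $p_i$, the residue of an exceptional entry is also proportional to $r(q_i)-r(p_i)$, so (13) makes it regular.

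The difference of the two sides of (4) is thus a polynomial $E(\omega,\xi)$ in $\xi$, with coefficients holomorphic at $\omega_0$. Part (b) asserts that $E(\omega_0,\xi)=0$ at $\xi_i=r'(p_i)$. We show that this holds for all $\xi$.

**The difference vanishes.** Let $\delta_i(\omega)$ be the value of $r(q_i)-r(p_i)$ prescribed by (1). The identity $\Sigma_{a,b}=D_{a,b}$ says that $E(\omega,\xi)=0$ whenever $q_i\ne p_i$ and $\xi_i=\delta_i(\omega)/(q_i-p_i)$ for all $i$.

We have $\delta_i(\omega_0)=0$. Moreover $d_i=\partial_\kappa\delta_i(\omega_0)$ is nonzero, because $t(Y,U)$ is finite:

- If $x_j=u_k$, then $d_i$ is a nonzero multiple of $f(Y,u_k)\neq0$.
- If $v_j=y_k$, then $\kappa d_i=r_3(y_k)=r_3(v_j)$ is a nonzero multiple of $f(y_k,U)\neq0$.

Move $\kappa$ by $\varepsilon$ and each $q_i$ by $\varepsilon e_i$, with $e_i\ne0$, and let $\varepsilon\to0$. We obtain $E(\omega_0,\xi)=0$ at
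$$
\xi_i=\frac{d_i+\ell_i(e)}{e_i},
$$
where the $\ell_i$ are linear forms. The map $e\mapsto\big(e_i/(d_i+\ell_i(e))\big)_i$ has invertible Jacobian at $e=0$, so these points $\xi$ contain a nonempty open set. Hence the polynomial $E(\omega_0,\cdot)$ is zero. This proves (b). ∎
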